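# Equivariant strange duality and the affine approach to Peterson comparison in all Lie types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Milićević, and Morse proved that the Peterson comparison formula for the Grassmannian agrees, up to strange duality, with a comparison passing through the homology of the affine Grassmannian. We prove this for every cominuscule variety, in every Lie type and equivariantly for the full torus. We also show that no other flag variety admits such a theorem. The equivariant statement rests on a new form of strange duality, which exchanges two sets of equivariant parameters in a deformation of the quantum product. Its proof is type-free and specializes to a uniform proof of the strange duality theorem of Chaput, Manivel, and Perrin.

## 1. Introduction

The structure constants of the quantum cohomology ring $QH^*(G/P)$ count rational curves meeting three Schubert varieties. Peterson discovered that all of them occur among the structure constants of $QH^*(G/B)$, and also among those of the homology of the affine Grassmannian $\mathcal Gr_G$. These statements were proved by Woodward [Wo] and by Lam and Shimozono [LS1].

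### 1.1. Two comparisons and a duality

Peterson's map from affine to quantum Schubert classes reverses degrees. For the Grassmannian, Lapointe and Morse [LM] found a second correspondence, which preserves degrees and is described by adding rim hooks. Chen, Milićević, and Morse [CMM] showed that the resulting comparison with $QH^*(G/B)$ differs from the Peterson comparison formula only by Postnikov's strange duality [Po] and a transpose. They proposed extending this to other Lie types and to partial flag varieties. We determine exactly when this can be done.

### 1.2. Statement of the Main Theorem

Let $G$ be simple and simply connected, let $T\subset B\subseteq P\subsetneq G$, and put $X=G/P$. All coefficients are rational. Write $S=H_T^*(\mathrm{pt})=\mathbb Q[\mathbf a]$, where $\mathbf a$ is the list of simple roots. Let $\mathcal B_+$ be the basis of $QH^*(X)$ formed by the classes $q^d\sigma_w$.

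The subgroup $P$ is *cominuscule* if it is maximal and its omitted simple root has coefficient one in the highest root. We call $X$ a *cominuscule variety* if $P$ is cominuscule or $(G,P)$ is one of $(C_n,P_1)$, $(B_n,P_n)$, $(G_2,P_1)$. In these three cases $X$ is a cominuscule quotient of a larger group. All minuscule varieties are included.

For such $X$, we construct a ring $QH^*_{\mathbf a,\mathbf a'}(X)$ with basis $\mathcal B_+$ and two independent sets of equivariant parameters. Setting $\mathbf a'=0$ gives $QH^*_T(X)$. Strange duality $\Gamma_{\rm SD}$ inverts $q$ and exchanges $\mathbf a$ with $\mathbf a'$. Below, $\xi_x$ denotes an affine Schubert class, $\Psi_{\rm PC}$ is the Peterson comparison, and $\Phi_B$ is Peterson's correspondence for $G/B$.

**Main Theorem.**

1. *Let $X$ be a cominuscule variety. There are an injection $b\mapsto x(b)$ from $\mathcal B_+$ to the affine Schubert indices, with $\ell(x(b))=\deg b$, and positive rational numbers $y(b)$ with the following properties. The map sending $\xi_{x(b)}$ to $y(b)^{-1}b$, and all other Schubert classes to zero, is a surjective $S$-algebra homomorphism*
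$$H_*^T(\mathcal Gr_G)\longrightarrow QH^*_{0,\mathbf a}(X).$$
*If $\Phi_X$ denotes the resulting correspondence on Littlewood–Richardson coefficients, then the following diagram commutes:*
$$\begin{array}{ccccc}
QH^*_{0,\mathbf a}(X)&\xrightarrow{\ \Gamma_{\rm SD}\ }&QH^*_T(X)&\xrightarrow{\ \Psi_{\rm PC}\ }&QH^*_T(G/B)\\
\|&&&&\|\\
QH^*_{0,\mathbf a}(X)&\xrightarrow{\ \Phi_X\ }&H_*^T(\mathcal Gr_G)&\xrightarrow{\ \Phi_B\ }&QH^*_T(G/B).
\end{array}$$
*That is, both routes produce the same three indices and the same scalar factor.*

2. *Let $X$ be any other flag variety $G/P$, and let $G'$ be any simple group. No injection from $\mathcal B_+$ to the Schubert indices of $\mathcal Gr_{G'}$ both preserves degrees and takes nonzero quantum coefficients to nonzero affine coefficients.*

For cominuscule $P$, the index $x(q^d\sigma_w)$ is an explicit element $w\oplus d$, which generalizes the addition of $d$ rim hooks. At $\mathbf a=0$, the ring on the left is the ordinary $QH^*(X)$, and in type $A$ we recover the theorem of [CMM]; see Corollary 14.

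The ring on the left cannot be replaced by $QH_T^*(X)$. The equivariant square of the divisor class involves that class, whereas $\xi_x^2$ never involves $\xi_x$ for $x\ne1$.

### 1.3. Discussion of related and future work

Lam and Shimozono related the Lapointe–Morse map to strange duality at $q=1$. They also embedded cominuscule Schubert indices in the affine Weyl group by a diagram automorphism [LS1, §11], which underlies our $w\oplus0$. Their work was developed in type $A$ in [CM], and for Lagrangian Grassmannians in [IKNY].

Chaput, Manivel, and Perrin [CMP1] proved non-equivariant strange duality case by case, using a computer for $E_7$, and left the constants in their formula unexplained. Proposition 6 reproves their theorem uniformly, constants included. Another interpretation for Grassmannians is given in [CR].

Our argument uses Kostant's normal cyclic element [Ko], whose connection with strange duality was noted by Golyshev and Manivel [GM]. It also uses the dressing procedure of Drinfeld and Sokolov [DS]. The idea of two sets of parameters comes from Molev's dual Schur functions [Mo] and the double factorial Schur functions studied in [BHS].

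Part (2) relies on Stembridge's classification of fully commutative quotients [St]. Theorem 13 shows that a classical part of the correspondence nevertheless survives for every maximal parabolic subgroup, in every type.

Our two-parameter product is defined over a power series ring. We do not know a geometric construction of it, or whether it has positivity properties when both sets of parameters are nonzero.

## 2. Background on quantum and affine Schubert calculus

### 2.1. Root system preliminaries

Let $R$ be the root system, with simple roots $\alpha_i$ for $i\in I$, highest root $\theta$, and Weyl vector $\rho$. We identify weights and coweights using the invariant form with $(\theta,\theta)=2$. Thus $\alpha^\vee=\kappa(\alpha)\alpha$, where $\kappa(\alpha)=2/(\alpha,\alpha)\geq1$.

Put $\alpha_0=-\theta$, $I_{\rm af}=I\cup\{0\}$, and $\kappa_i=\kappa(\alpha_i)$. Define positive integers $n_i$ by $n_0=1$ and $\sum_{I_{\rm af}} n_i\alpha_i^\vee=0$, and put $h^\vee=\sum n_i=(\theta,\rho)+1$. Write $\lfloor w\rfloor\in W^P$ for the minimal representative of $wW_P$, and $w_P$ for the longest element of $W_P$.

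Real affine roots are pairs $(\alpha,k)\in R\times\mathbb Z$. The simple ones are $(\alpha_i,0)$ for $i\in I$, and $(\alpha_0,1)$. The group $W_{\rm af}=W\ltimes Q^\vee$ acts by
$$wt_\lambda(\alpha,k)=(w\alpha,\ k-(\lambda,\alpha)),$$
and $s_0=s_\theta t_{-\theta}$. An *inversion* of $x$ is a positive affine root that $x$ makes negative. Let $W_{\rm af}^-$ consist of the elements with no inversion of the form $(\alpha,0)$.

### 2.2. Quantum and affine Littlewood–Richardson coefficients

The ring $QH^*_T(X)[q^{-1}]$ has the $S$-basis $\mathcal B=\{q^d\sigma_w\}$, where $w\in W^P$ and $d\in Q^\vee/Q_P^\vee$. We denote its structure constants by $c_{b_1,b_2}^{b_3}$. If $P$ is maximal, with fundamental weight $\varpi$ and divisor class $h$, the Chevalley formula [FW, Mi] reads
$$h*\sigma_w=(\varpi-w\varpi)\sigma_w+\sum(\beta^\vee,\varpi)\,q^d\sigma_{\lfloor ws_\beta\rfloor}.\tag{1}$$
The sum is over those $\beta\in R^+\setminus R_P^+$ and $d\in\{0,(\beta^\vee,\varpi)\}$ for which the term has degree $\ell(w)+1$.

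The Pontryagin ring $H_*^T(\mathcal Gr_G)$ has the basis $\{\xi_x: x\in W^-_{\rm af}\}$, with structure constants $C_{x_1,x_2}^{x_3}$. Non-equivariantly, [LS2, Proposition 2.17] gives
$$\xi_{s_0}\xi_x=\sum n_i\,\xi_{s_ix},\tag{2}$$
summed over the $i$ with $x<s_ix\in W_{\rm af}^-$.

### 2.3. Peterson's correspondences

For $x=wt_\lambda$, put $[x]=q^\lambda\sigma_{\lfloor w\rfloor}\in\mathcal B$. Let $(W^P)_{\rm af}$ consist of the elements with no inversion $(\alpha,k)$ such that $\alpha\in R_P$. The map $x\mapsto[x]$ is a bijection from $(W^P)_{\rm af}$ to $\mathcal B$ [LS1, §10]. Its inverse is the *Peterson lift* $b\mapsto\tilde b$. Put $Z_P=W^-_{\rm af}\cap(W^P)_{\rm af}$.

**Theorem 1** ([LS1, Theorem 10.21]; see also [Ch]). *The map $\psi_P:H^T_*(\mathcal Gr_G)\to QH_T^*(X)[q^{-1}]$ sending $\xi_x$ to $[x]$ for $x\in Z_P$, and to zero otherwise, is an $S$-algebra homomorphism. Moreover, $\deg[x]=-\ell(x)$ for $x\in Z_P$.*

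For $P=B$, we index $\mathcal B$ by $W_{\rm af}$ and write $N_{x_1,x_2}^{x_3}$ for the structure constants. The two correspondences with $G/B$ are
$$C_{x_1,x_2}^{x_3}\overset{\Phi_B}{=}N_{x_1,x_2}^{x_3},\qquad c_{b_1,b_2}^{b_3}\overset{\Psi_{\rm PC}}{=}N_{\tilde b_1,\tilde b_2}^{\tilde b_3}.$$
When $b_1$ and $b_2$ are Schubert classes, the second is the Peterson–Woodward formula. We use it when all three lifts lie in $Z_P$, in which case it follows from Theorem 1 for $P$ and $B$.

## 3. Strange duality with two sets of parameters

Throughout this section and the next, $P$ is cominuscule with omitted root $\alpha_m$. Then $(\varpi,\alpha)\in\{0,\pm1\}$ for every root $\alpha$, and $w_P\alpha_m=\theta$. Consequently
$$-w_P\alpha_i=\alpha_{\pi(i)}\qquad(i\in I_{\rm af})$$
for an involution $\pi$ of the affine Dynkin diagram that exchanges $0$ and $m$. It preserves the $n_i$ and $\kappa_i$, and it induces an automorphism of $W_{\rm af}$.

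### 3.1. Chevalley operators

Let $M=QH^*(X)[q^{-1}]$. The *weight* of $b=q^d\sigma_w$ is $\mu(b)=w\varpi$. Its *content* $k(b)\in\mathbb Z^{I_{\rm af}}$ is defined by
$$k_0(b)=d,\qquad \sum k_i(b)\alpha_i^\vee=\varpi-\mu(b).$$
Write $b\le b'$ if $k(b)\le k(b')$ in every coordinate. Multiplication by $q$ adds $(n_i)$ to the content, and $\mathcal B_+=\{b: b\ge1\}$.

If $(\mu(b),\alpha_i)=1$, let $e_ib$ be the basis element obtained by raising $k_i$ by one. If $(\mu(b),\alpha_i)=-1$, let $f_ib$ be obtained by lowering $k_i$ by one. In all other cases these operators kill $b$. They commute with $q$.

A reduced word $w=s_{i_l}\cdots s_{i_1}$ for $w\in W^P$ gives $\sigma_w=e_{i_l}\cdots e_{i_1}1$. Also $\deg q=(\alpha_m,\rho+w_P\rho)=h^\vee$. Hence $\deg b=\sum k_i(b)$.

Put $y_i=n_i/\kappa_i$ and $\delta(w)=k_m(\sigma_w)$. Define
$$y(b)=\prod y_i^{k_i(b)},\qquad \iota(q^d\sigma_w)=q^{-d-\delta(w)}\sigma_{\lfloor w_Pw\rfloor},\qquad \Theta b=y(b)\,\iota(b).$$
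Finally, define the operators
$$E=\sum\kappa_ie_i,\qquad F=\sum n_if_i,\qquad H_\lambda b=(\mu(b),\lambda)\,b,$$
and the diagonal operator $Db=-\mu(b)\,b$, whose entries lie in $S$.

**Lemma 2.**

1. *Equivariant multiplication by $h$ is $E+D+\varpi$.*
2. *We have $[e_i,f_j]=-\delta_{ij}H_{\alpha_i}$ and $[E,F]=0$.*
3. *The involution $\iota$ reverses the order on $\mathcal B$, and $\iota e_i=f_{\pi(i)}\iota$. The map $\Theta$ is an involution fixing $1$, and $\Theta E\Theta=F$.*

*Proof.* For a term of (1), put $\alpha=w\beta$ and $\mu=w\varpi$. Then $(\mu,\alpha)=1$, the new weight is $\mu-\alpha^\vee$, and the coefficient is $\kappa(\alpha)$. The degree condition is $(\alpha^\vee,\rho)+dh^\vee=1$. For $d=0$, this says that $\alpha$ is simple. For $d=\kappa(\alpha)$, it gives
$$\kappa(\alpha)h^\vee-1=\kappa(\alpha)(-\alpha,\rho)\le\kappa(\alpha)(h^\vee-1),$$
which forces $\kappa(\alpha)=1$ and $\alpha=-\theta$. Conversely, each $\alpha_i$ with $(\mu,\alpha_i)=1$ arises from $\beta=w^{-1}\alpha_i$. This proves (1).

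For $i\ne j$, each of $e_if_jb$ and $f_je_ib$ is nonzero exactly when $(\alpha_i,\alpha_j)=0$, $(\mu(b),\alpha_i)=1$, and $(\mu(b),\alpha_j)=-1$. In that case they agree. The case $i=j$ is immediate. Then $[E,F]=0$ because $\sum\kappa_in_i\alpha_i=0$.

Applying $w_P$ to the equation defining the content gives $k_{\pi(i)}(\iota b)=-k_i(b)$. Thus $y(\iota b)=y(b)^{-1}$ and $\Theta e_i\Theta=y_if_{\pi(i)}$, and (3) follows. ∎

**Example 3.** Let $X=LG(2,4)$, so that $m=2$, every $n_i$ equals $1$, and $(\kappa_0,\kappa_1,\kappa_2)=(1,2,1)$. Indexing Schubert classes by degree, we have $\sigma_1=e_21$, $\sigma_2=e_1\sigma_1$, $\sigma_3=e_2\sigma_2$, and $q=e_0\sigma_2$. Then $\Theta\sigma_1=q^{-1}\sigma_2$ and $\Theta\sigma_2=\frac12q^{-1}\sigma_1$. So $\Theta$ carries the relation $\sigma_1*\sigma_1=2\sigma_2$ to $\sigma_2*\sigma_2=q\sigma_1$.

### 3.2. The centralizer of the Chevalley operator

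Let $\mathcal E$ be the algebra of $\mathbb Q[q^{\pm1}]$-linear endomorphisms of $M$, graded by degree. Let $L\subset\mathcal E$ be the Lie algebra over $\mathbb Q$ generated by the $e_i$ and $f_i$. By Lemma 2, $L_0=\{H_\lambda\}$, while $L_{>0}$ and $L_{<0}$ are generated by the $e_i$ and the $f_i$ respectively. Conjugation by $\Theta$ preserves $\mathcal E$ and exchanges $L_j$ with $L_{-j}$.

Make $\mathcal B$ an orthogonal basis of $M$ with $\langle b,b\rangle=y(b)$. The adjoints satisfy
$$e_i^\dagger=y_if_i,\qquad q^\dagger=y(q)q^{-1},\qquad E^\dagger=F.$$
For $U,V\in\mathcal E$, let $\langle U,V\rangle$ be the constant term of $\operatorname{Tr}(V^\dagger U)\in\mathbb Q[q^{\pm1}]$. It equals $\sum_w\langle U\sigma_w,V\sigma_w\rangle/y(\sigma_w)$, so it is positive definite. The adjoint of $\operatorname{ad}U$ is $\operatorname{ad}U^\dagger$. In particular,
$$[U,U^\dagger]=0\quad\Longrightarrow\quad\|[U,V]\|=\|[U^\dagger,V]\|\ \text{ for all }V.\tag{3}$$

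**Proposition 4.** *The centralizer $\mathfrak s$ of $E$ in $L$ is abelian and is stable under $\dagger$ and under conjugation by $\Theta$. Moreover, $L_j=\mathfrak s_j\oplus[E,L_{j-1}]$ for every $j$.*

*Proof.* By (3), $\mathfrak s$ is also the centralizer of $F$. This gives both stability statements. The decomposition holds because the finite-dimensional spaces $L_{j-1}$ and $L_j$ are related by the adjoint maps $\operatorname{ad}E$ and $\operatorname{ad}F$.

No nonzero $H_\lambda$ commutes with $E$, so $\mathfrak s_0=0$. Hence $[U,U^\dagger]=0$ for every homogeneous $U\in\mathfrak s$.

Suppose that $U\in\mathfrak s_j$ and $V\in\mathfrak s_k$ do not commute, with $|j|+|k|$ minimal and $0<|j|\le|k|$. By (3), we may replace $U$ by $U^\dagger$, and so assume that $j$ and $k$ have opposite signs. Put $V'=[U,V]$. Then
$$\langle[U^\dagger,V'],V\rangle=\|V'\|^2\ne0.$$
Thus $U^\dagger\in\mathfrak s_{-j}$ and $V'\in\mathfrak s_{j+k}$ do not commute. Since $|j+k|<|k|$, this contradicts minimality. ∎

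Now let $\mathbf a'$ be a second copy of $\mathbf a$, and put
$$\hat S=\mathbb Q[[\mathbf a,\mathbf a']],\qquad K=\mathbb Q[q^{\pm1}][[\mathbf a,\mathbf a']],\qquad \hat M=M[[\mathbf a,\mathbf a']].$$
Let $\mathfrak m$ be the maximal ideal of $\hat S$. The $K$-module $\hat M$ is free on the $\sigma_w$. We extend the equivariant product $*$, in the variables $\mathbf a$, to $\hat M$ by $K$-bilinearity.

The exponentials of the series in $L[[\mathbf a,\mathbf a']]$ without constant term form a group $\mathcal G$. Let $\mathcal N^+$, $\mathcal T$, and $\mathcal N^-$ be the subgroups corresponding to $L_{>0}$, $L_0$, and $L_{<0}$. Solving order by order shows that each element of $\mathcal G$ has a unique factorization in $\mathcal N^+\mathcal T\mathcal N^-$.

**Lemma 5.** *There is $\gamma\in\mathcal N^-$, depending only on $\mathbf a$, such that $\gamma^{-1}(E+D)\gamma\in\mathfrak s[[\mathbf a]]$.*

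*Proof.* The term of order $k$ in $E+D$ has coefficients in $L_{1-k}$. Suppose that successive conjugations have preserved this property and moved all terms of order less than $k$ into $\mathfrak s$. By Proposition 4, the term of order $k$ is an element with coefficients in $\mathfrak s$ plus $[E,V_k]$, where $V_k$ has order $k$ and coefficients in $L_{-k}$. Conjugation by $\exp V_k$ removes $[E,V_k]$ and preserves the property. Take $\gamma^{-1}=\cdots\exp V_2\exp V_1$. ∎

**Proposition 6.** *Let $A\subset\mathcal E$ be the algebra of non-equivariant quantum multiplication operators.*

1. *The algebra $A$ is the commutant of $\mathfrak s$ in $\mathcal E$, and $\gamma A[[\mathbf a,\mathbf a']]\gamma^{-1}$ is the algebra of $*$-multiplication operators on $\hat M$.*
2. *We have $\Theta A\Theta=A$, and $\Theta$ is a ring involution of $QH^*(X)[q^{-1}]$.*
3. *The algebra $A$ has no nonzero $\mathbb Q[q^{\pm1}]$-linear derivation.*

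*Proof.* At $q=0$, the matrix of $E+D$ is triangular with distinct diagonal entries. Hence $E+D$ has distinct eigenvalues over an algebraic closure of $\operatorname{Frac}K$, and its commutant is commutative. This commutant contains all $*$-multiplications. An operator commuting with all of these is multiplication by its value on $1$, so the commutant consists exactly of the $*$-multiplications.

Let $A'$ be the commutant of $\mathfrak s$. By Lemma 5, $\gamma A'[[\mathbf a,\mathbf a']]\gamma^{-1}$ commutes with $E+D$, and so consists of $*$-multiplications. Reducing modulo $\mathfrak m$ gives $A'\subseteq A$. Since $\mathfrak s$ is abelian, $\mathfrak s\subseteq A'\subseteq A$. Since $A$ is commutative, it follows that $A\subseteq A'$.

The inclusion of $\gamma A[[\mathbf a,\mathbf a']]\gamma^{-1}$ in the $*$-multiplications is bijective modulo $\mathfrak m$. It is therefore bijective, by completeness. This proves (1).

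Proposition 4 now gives $\Theta A\Theta=A$ and $A^\dagger=A$. Since $\Theta1=1$, conjugation by $\Theta$ carries multiplication by $u$ to multiplication by $\Theta u$. This proves (2).

If $U\in A$ and $U^2=0$, then $\|U^\dagger U\|=0$ because $U$ commutes with $U^\dagger$. Hence $U=0$, and $A$ is reduced. Therefore $A\otimes\mathbb Q(q)$ is a product of finite separable extensions of $\mathbb Q(q)$, which has no nonzero derivation over $\mathbb Q(q)$. As $A$ is torsion-free, (3) follows. ∎

### 3.3. The two-parameter product

Extend $\Theta$ to $\hat M$ by letting it exchange $\mathbf a$ and $\mathbf a'$. A $K$-linear map is *upper triangular* if the image of each $b\in\mathcal B$ involves only elements $b'\ge b$. Conjugation by $\Theta$ exchanges upper and lower triangular maps.

**Theorem 7.** *There is a commutative, associative, $K$-bilinear product $\star$ on $\hat M$, with identity $1$, such that:*

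1. *$\Theta$ is a ring involution for $\star$;*
2. *there is an upper triangular $K$-algebra isomorphism $\chi:(\hat M,\star)\to(\hat M,*)$ that becomes the identity at $\mathbf a'=0$.*

*These conditions determine $\star$ up to rescaling the $\sigma_w$ by units of $\hat S$. Moreover, $\sigma_u\star b$ involves only the finitely many $b'$ with $b\le b'\le q^{\delta(u)}b$.*

*Proof.* We first record that $*$-multiplication by an element involving only $\mathcal B_+$ is upper triangular. Indeed, $h$ generates $H^*_T(X)\otimes\operatorname{Frac}S$, because multiplication by $h$ has distinct eigenvalues. Each $\sigma_w$ is therefore a $*$-polynomial in $h$ with coefficients in $(\operatorname{Frac}S)[[q]]$. Multiplication by $h$ and by $q$ is upper triangular, which gives the claim.

*Existence.* Write $\bar U=\Theta U\Theta$, so that $\bar\gamma\in\mathcal N^+$ depends only on $\mathbf a'$. Factor
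$$\gamma\bar\gamma^{-1}=u_+^{-1}t^{-2}u_-,\qquad u_\pm\in\mathcal N^\pm,\quad t\in\mathcal T.$$
Applying the bar and inverting gives $\gamma\bar\gamma^{-1}=\bar u_-^{-1}\bar t^{\,2}\bar u_+$. Uniqueness of the factorization yields $\bar u_-=u_+$ and $\bar t=t^{-1}$. Therefore the element
$$g=tu_+\gamma=t^{-1}u_-\bar\gamma$$
satisfies $\bar g=g$.

Consider the commutative algebra $\mathcal A=gA[[\mathbf a,\mathbf a']]g^{-1}$. Evaluation at $1$ is a bijection $\mathcal A\to\hat M$, since it is bijective modulo $\mathfrak m$. Define $\star$ by transporting the product of $\mathcal A$ along this bijection. Since $\bar{\mathcal A}=\mathcal A$ and $\Theta1=1$, condition (1) holds.

Put $g_+=tu_+$. By Proposition 6, $g_+^{-1}\mathcal Ag_+$ is the algebra of $*$-multiplications. The resulting isomorphism is
$$\chi(v)=(g_+^{-1}v)*(g_+^{-1}1)^{-1}.$$
The map $g_+^{-1}$ is upper triangular. The element $g_+^{-1}1$ is congruent to $1$ modulo $\mathfrak m$ and involves only $\mathcal B_+$, so its inverse also involves only $\mathcal B_+$. Hence $\chi$ is upper triangular. At $\mathbf a'=0$ we have $\bar\gamma=1$, and so $g_+=1$. This proves (2).

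*Support.* By (2), $\star$-multiplication by an element of $\mathcal B_+$ is upper triangular. By (1), multiplication by an element of $\iota(\mathcal B_+)$ is lower triangular. Apply these statements to $\sigma_u$ and to $q^{-\delta(u)}\sigma_u=\iota(\sigma_{\lfloor w_Pu\rfloor})$.

*Uniqueness.* Let $(\star',\chi')$ be another solution, and put $\eta=\chi'^{-1}\chi$. Then $\eta$ and $\bar\eta$ are $K$-algebra isomorphisms from $\star$ to $\star'$, both congruent to the identity modulo $\mathfrak m$. If they differed, the lowest-order term of $\eta^{-1}\bar\eta-1$ would give a nonzero derivation of $A$, contrary to Proposition 6. Thus $\eta=\bar\eta$ is both upper and lower triangular, and hence diagonal. ∎

By the support statement, the $\hat S[q]$-span of the $\sigma_w$ is a subring. This is the ring $QH^*_{\mathbf a,\mathbf a'}(X)$. In terms of structure constants, condition (1) reads
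$$c_{b_1,b_2}^{b_3}(\mathbf a,\mathbf a')\overset{\Gamma_{\rm SD}}{=}\frac{y(b_1)y(b_2)}{y(b_3)}\;c_{\iota b_1,\iota b_2}^{\iota b_3}(\mathbf a',\mathbf a).\tag{4}$$
At $\mathbf a'=0$, the constants are those of $QH_T^*(X)$. By (4), they are also polynomials at $\mathbf a=0$. Setting $\mathbf a=0$ and renaming the remaining variables gives the $S[q]$-algebra $QH^*_{0,\mathbf a}(X)$.

**Example 8.** For $\mathbb P^1$, we have $h*h=q+\alpha h$. After rescaling $h$, the support bound gives $h\star h=q+(r+r'q)h$ for some $r,r'\in\hat S$.

By condition (2), the discriminant $(r+r'q)^2+4q$ vanishes at $q=-\alpha^2/4$. Hence $r-r'\alpha^2/4=\alpha$, and condition (1) gives $r'-r\alpha'^2/4=\alpha'$. Therefore
$$h\star h=q+\frac{\alpha+\alpha'q}{1-\alpha\alpha'/4}\,h.$$

## 4. Adding rim hooks in all Lie types

We now identify the Peterson lifts of the classes $\iota(b)$ for $b\in\mathcal B_+$. The role of a rim hook is played by $z=s_0\lfloor s_\theta\rfloor$. For $w\in W^P$ and $d\ge0$, define
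$$w\oplus d=\pi(wz^d)\in W_{\rm af}.$$

**Lemma 9.** *A word $s_{i_l}\cdots s_{i_1}$ is a reduced word for an element $x\in Z_P$ if and only if $f_{i_l}\cdots f_{i_1}1\neq0$. In that case $f_{i_l}\cdots f_{i_1}1=[x]$.*

*Proof.* An element of $W^-_{\rm af}$ has no inversion $(\alpha,k)$ with $\alpha>0$. It follows that $x\in Z_P$ if and only if every inversion $(\alpha,k)$ of $x$ satisfies $(\varpi,\alpha)=-1$.

Let $x\in Z_P$, and let $(\alpha,k)$ be the image of the $i$-th simple affine root under $x^{-1}$. Then $(\varpi,\alpha)=(\mu([x]),\alpha_i)$.

Suppose $f_i[x]\ne0$, so that this number is $-1$. The root $(\alpha,k)$ is positive, since otherwise its negative would be an inversion of $x$ with pairing $+1$. Thus $s_ix>x$, and $(\alpha,k)$ is the only new inversion. Hence $s_ix\in Z_P$. The formula $s_0=s_\theta t_{-\theta}$ and the definition of $[x]$ give $[s_ix]=f_i[x]$.

Conversely, suppose $s_ix'>x'$ and $s_ix'\in Z_P$. The inversions of $x'$ are among those of $s_ix'$, so $x'\in Z_P$. The new inversion has pairing $-1$, so $f_i[x']\ne0$. The lemma follows by induction on $l$. ∎

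**Proposition 10.** *The element $w\oplus d$ is the Peterson lift of $\iota(q^d\sigma_w)$, and its length is $\ell(w)+dh^\vee$. The map $(w,d)\mapsto w\oplus d$ is a bijection from $W^P\times\mathbb Z_{\ge0}$ onto $Z_P$.*

*Proof.* The class $\sigma_{\lfloor s_\theta\rfloor}$ has weight $\varpi-\theta$, so $e_0\sigma_{\lfloor s_\theta\rfloor}=q$. Concatenating reduced words for the factors of $wz^d$ therefore gives a word with
$$e_{i_l}\cdots e_{i_1}1=q^d\sigma_w.$$
In particular, $l=\ell(w)+dh^\vee$. Applying $\iota$ gives $f_{\pi(i_l)}\cdots f_{\pi(i_1)}1=\iota(q^d\sigma_w)$. By Lemma 9, the element $w\oplus d$ lies in $Z_P$, has length $l$, and satisfies $[w\oplus d]=\iota(q^d\sigma_w)$.

For any $x\in Z_P$, Lemma 9 shows that $[x]\le1$, so $\iota[x]\in\mathcal B_+$. Since $x$ is determined by $[x]$, the map is bijective. ∎

**Example 11.** For $LG(2,4)$, we have $z=s_0s_1s_2$. The classes $\sigma_1,\sigma_2,\sigma_3,q$ correspond to $s_0,\ s_1s_0,\ s_0s_1s_0,\ s_2s_1s_0$, and their values of $y$ are $1,\frac12,\frac12,\frac12$. By (2),
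$$\xi_{s_0}^2=\xi_{s_1s_0},\qquad \xi_{s_0}\xi_{s_1s_0}=\xi_{s_0s_1s_0}+\xi_{s_2s_1s_0}.$$
The homomorphism in the Main Theorem carries these to $\sigma_1*\sigma_1=2\sigma_2$ and $\sigma_1*\sigma_2=\sigma_3+q$.

## 5. Flag varieties that are not cominuscule

### 5.1. The obstruction

In this subsection all coefficients are non-equivariant.

**Theorem 12.** *Let $G'$ be a simple group. Suppose that $x$ is an injection from $\mathcal B_+$ to the Schubert indices of $\mathcal Gr_{G'}$, with $\ell(x(b))=\deg b$, that takes nonzero quantum coefficients to nonzero affine coefficients. Then $X$ is a cominuscule variety.*

*Proof.* There is only one affine Schubert index of length one. Hence $P$ is maximal and $x(h)=s_0$.

Write $b\to b'$ if $b'$ occurs in $h*b$. By (2), $x(b')$ then covers $x(b)$ in left weak order. This order is a meet-semilattice [BB, Theorem 3.2.1], so two distinct elements have at most one common cover. The following configuration is therefore impossible:
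$$b_1\ne b_2,\qquad b_1'\ne b_2',\qquad b_i\to b_j'\ \text{ for all }i,j.\tag{5}$$

Suppose that some element of $W^P$ is not fully commutative. It then has a reduced word containing one side $sts\cdots$ of a braid relation of length at least three, followed by a word for some $v$. Suffixes of its reduced words represent elements of $W^P$, so $sv,tv,stv,tsv\in W^P$. Each of $stv$ and $tsv$ covers both $sv$ and $tv$ in Bruhat order. By (1), this gives the configuration (5).

Thus every element of $W^P$ is fully commutative. By [St, Theorem 6.1], either $W$ has type $A$, or $(W,W_P)$ has one of the types
$$B_n/B_{n-1},\quad B_n/A_{n-1},\quad D_n/D_{n-1},\quad D_n/A_{n-1},\quad E_6/D_5,\quad E_7/E_6,\quad G_2/A_1.$$
All of these give cominuscule varieties except $G_2/P_2$. For that variety, index the Schubert classes by degree. Formula (1) gives
$$h*\sigma_2=2\sigma_3+q,\qquad h*\sigma_5=q\sigma_3+2q^2.$$
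The pairs $\{q\sigma_2,\sigma_5\}$ and $\{q\sigma_3,q^2\}$ then form the configuration (5). ∎

### 5.2. The classical part of the correspondence

Let $G$ be arbitrary, and let $J\subsetneq I_{\rm af}$ be connected and contain $0$. Let $Y$ be the flag variety with Dynkin diagram $J$ and marked node $0$. Its Schubert classes are indexed by $Z_J=W_J\cap W_{\rm af}^-$.

A real affine root $(\alpha,k)$ with $k\ge2$ involves every simple root, so $Y$ is cominuscule. For $x\in Z_J$, let $y(x)$ be the product of the numbers $n_i/\kappa_i$, computed for $G$, along a reduced word for $x$.

**Theorem 13.** *The map $H_*(\mathcal Gr_G)\to H^*(Y)$ sending $\xi_x$ to $y(x)^{-1}\sigma_x$ for $x\in Z_J$, and to zero otherwise, is a ring homomorphism.*

*Proof.* For $i\in J$, let $e_i$ be the operator of Section 3.1 on $H^*(Y)$, and put $e_i=0$ for $i\notin J$. These generate the nilradical $\mathfrak n$ of a Borel subalgebra of the Lie algebra dual to $J$, acting on a minuscule representation.

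We use Peterson's isomorphism $j$ from $H_*^T(\mathcal Gr_G)$ onto the centralizer of $S$ in the affine nilHecke ring [LS1, §6]. If $j(\xi)=\sum p_xA_x$, then $\xi\xi_v=\sum p_x\xi_{xv}$, summed over length-additive products lying in $W^-_{\rm af}$. Thus the $\xi_v$ with $v\notin Z_J$ span an ideal. Identify the quotient with $S\otimes H^*(Y)$ by $\xi_v\mapsto\sigma_v$. Multiplication by $\xi$ on this quotient is obtained by replacing each $A_i$ by $e_i$ in $\sum p_xA_x$.

Over $\operatorname{Frac}S$, the centralizer is spanned by the translations $t_\lambda$. Since $s_i=1-\alpha_iA_i$, we have $xs_i=x-(x\alpha_i)\,xA_i$. Induction along a reduced word shows that $t_\lambda$ acts by a product of factors $1-\beta e_i=\exp(-\beta e_i)$ with $\beta\in S$. So $t_\lambda$ acts by an element $u_\lambda\in\exp(S\otimes\mathfrak n)$.

Now $t_\theta=s_0s_\theta=1+\theta\,j(\xi_{s_0})$. Hence $p=\theta^{-1}\log u_\theta$ lies in $S\otimes\mathfrak n$. By (2), its constant term is the principal nilpotent $p_0=\sum_J n_ie_i$. The Borel orbit of $p_0$ is open in $\mathfrak n$. Over $\mathbb Q[[\mathbf a]]$, we can therefore conjugate $p$ to $p_0$ by a Borel element congruent to $1$.

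The $u_\lambda$ commute with $p$, and the centralizer of $p_0$ in $\exp\mathfrak n$ is abelian. After this conjugation, every $u_\lambda$ thus commutes with the centralizer $\mathfrak z$ of $p_0$ in $\mathfrak n$, and so does every multiplication operator. Setting $\mathbf a=0$ shows that the non-equivariant multiplication operators commute with $\mathfrak z$.

The rescaling $\sigma_x\mapsto y(x)^{-1}\sigma_x$ normalizes $\mathfrak n$ and carries $p_0$ to $\sum_J\kappa_ie_i$, which is cup product with the divisor class. By Ginzburg's theorem [Gi, YZ], the centralizer of this element in $\mathfrak n$ generates the algebra of cup product operators on $H^*(Y)$. That algebra is its own commutant. The rescaling therefore carries Pontryagin multiplications to cup products, and it fixes $1$. ∎

Let $P$ be any maximal parabolic subgroup, with omitted node $m$, and take $J$ to be the component of $0$ in $I_{\rm af}\setminus\{m\}$. The inversions of elements of $Z_J$ are roots $(\alpha,1)$ not involving the simple root $(\alpha_m,0)$. For these $\alpha\notin R_P$, so $Z_J\subset Z_P$. By Theorems 1 and 13, all Littlewood–Richardson coefficients of $Y$ occur, rescaled and with degrees reversed, in $QH^*(G/P)[q^{-1}]$.

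## 6. Proof of the Main Theorem

Part (2) is Theorem 12, so it remains to prove part (1).

### 6.1. Cominuscule parabolic subgroups

Put $x(q^d\sigma_w)=w\oplus d$. By Theorem 7, $\Theta$ induces an $S$-algebra isomorphism
$$QH^*_T(X)[q^{-1}]\longrightarrow QH^*_{0,\mathbf a}(X)[q^{-1}].$$
By Theorem 1 and Proposition 10, the homomorphism $\Theta\psi_P$ sends $\xi_{x(b)}$ to $\Theta(\iota b)=y(b)^{-1}b$ and kills every other Schubert class. Its image is thus $QH^*_{0,\mathbf a}(X)$, and
$$c_{b_1,b_2}^{b_3}(0,\mathbf a)\overset{\Phi_X}{=}\frac{y(b_1)y(b_2)}{y(b_3)}\,C_{x(b_1),x(b_2)}^{x(b_3)}.$$
The lower route of the diagram therefore ends at the coefficient of $QH^*_T(G/B)$ indexed by the $x(b_i)$.

By (4), the upper route has the same scalar factor and ends at the coefficient indexed by the Peterson lifts of the $\iota(b_i)$. These indices agree by Proposition 10.

### 6.2. The three remaining pairs

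Here $X=\tilde G/\tilde P$, where $\tilde P$ is cominuscule and the action of $G$ factors through $\tilde G$. Choose compatible tori and Borel subgroups. Each Schubert cell for $\tilde G$ is a union of Schubert cells for $G$. Both decompositions have as many cells as the Euler characteristic of $X$, so they coincide.

Thus $QH_T^*(X)$, with its basis, is obtained from $QH^*_{\tilde T}(X)$ by restricting parameters. Take $\iota$, $y$, and $\star$ from $\tilde G$, and restrict both sets of parameters. Define $x(b)$ to be the Peterson lift of $\iota(b)$ for $G$. The argument of Section 6.1 applies once we know that
$$\{[x]:x\in Z_P\}=\iota(\mathcal B_+).$$

We check this non-equivariantly. The element $s_0$ lies in $Z_P$, and $[s_0]=q^{-(\theta,\varpi)}\sigma_{\lfloor s_\theta\rfloor}$ has degree $-1$. Taking $\beta=-\lfloor s_\theta\rfloor^{-1}\theta$ in (1) shows that $1$ occurs in $h*[s_0]$. By Lemma 2 for $\tilde G$, the only basis element with this property is $f_01=\iota(h)$. Hence $[s_0]=\iota(h)$.

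By (2), every affine Schubert class occurs with positive coefficient in a power of $\xi_{s_0}$. By Theorem 1, the set $\{[x]:x\in Z_P\}$ therefore consists of the basis elements occurring in powers of $\iota(h)$. The basis elements occurring in powers of $h$ are exactly those of $\mathcal B_+$, by Lemma 2 and the proof of Proposition 10. Applying $\Theta$ gives the required equality. This completes the proof of the Main Theorem. ∎

### 6.3. Recovering the theorem for Grassmannians

In [CMM], strange duality is normalized by Poincaré duality. We pass to that normalization for any cominuscule $P$, working non-equivariantly. Put
$$u^\vee=w_0uw_P,\qquad \tau=w_0w_Pt_{-\varpi},\qquad r(x)=\tau xt_\varpi.$$
The element $\tau$ of the extended affine Weyl group permutes the simple affine roots. Hence $r$ preserves $(W^P)_{\rm af}$.

The Seidel formula [CMP2] says that multiplication by $\sigma_{w_0w_P}$ sends the basis element $x$ to $r(x)$ for $G/B$, and sends $[x]$ to $[r(x)]$ for $X$. On $X$, this class is the point class.

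**Corollary 14.** *For $u,v,w\in W^P$ and $d\ge0$,*
$$\frac{y(q^d\sigma_w)}{y(\sigma_u)y(\sigma_v)}\,c_{\sigma_u,\sigma_v}^{q^d\sigma_w}=C_{u\oplus0,\,v\oplus0}^{w\oplus d}=N_{u^\vee,v^\vee}^{r^2(w\oplus d)},$$
*and $r^2(w\oplus d)$ is the Peterson lift of $q^{-d}\sigma_{w^\vee}*[\mathrm{pt}]$.*

*Proof.* Let $x\mapsto x^*$ be the diagram automorphism induced by $-w_0$. Comparing actions on simple roots gives $\pi(u)=\tau^{-1}u^*\tau$. Therefore $r(u\oplus0)=u^*w_0w_P=u^\vee$, and $[r(w\oplus d)]=q^{-d}\sigma_{w^\vee}$. Now apply $r$, $r$, and $r^2$ to the three indices in the Main Theorem. ∎

In type $A$, every $y(b)$ equals one and $x\mapsto x^*$ is the flag transpose. Transposing the affine and flag indices in Corollary 14 gives the Main Theorem of [CMM].

For instance, their running example has $X=Gr(3,5)$, $\nu=(2)$, and $d=1$. Here $(w_\nu\oplus1)^*=s_1s_0s_2s_3s_4s_1s_0$. The corresponding $4$-bounded partition is $(2,2,1,1,1)$, which is $\nu$ with one rim hook added.
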